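\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\TNS}{TNS}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\TT}{TT}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Tr}{\mathfrak{T}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{A short proof of the Hackbusch conjecture on tensor formats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hackbusch conjecture, hierarchical format, TT format, tensor network states}
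\subjclass[2020]{15A69 (primary); 05C05 (secondary)}

\begin{abstract}
We give a short proof of Hackbusch's conjecture, which is a theorem of
Buczy\'nska, Buczy\'nski and Micha{\l}ek. It says that, however the $2^k$
factors are ordered, some tensor of hierarchical rank at most $r$ requires
rank $r^{\lceil k/2\rceil}$ in the tensor train format. We write such a tensor
down directly, as a product of identity matrices placed on nested pairs of
leaves. The argument is self-contained and works over any field.

\medskip
\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte de la conjecture de Hackbusch, \'etablie par
Buczy\'nska, Buczy\'nski et Micha{\l}ek. Pour tout ordre des $2^k$ facteurs,
nous exhibons un tenseur de rang hi\'erarchique au plus $r$ qui exige le rang
$r^{\lceil k/2\rceil}$ au format train de tenseurs. C'est un produit de
matrices identit\'e plac\'ees sur des paires embo\^it\'ees de feuilles.
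\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

A tensor with many factors has too many coordinates to be stored one by one.
\emph{Tensor formats} avoid this problem by assembling the tensor along a
binary tree, two factors at a time, and keeping only a small subspace at each
step, see \cite{Hac12,Ose11}. The size of the subspaces one needs depends on
the tree, so it is natural to ask what a change of tree costs.

To be precise, let $\Tr$ be a binary tree with set of leaves $\LL$, and attach
a vector space $V_l$ to each $l\in\LL$. A tensor $t\in\bigotimes_{l\in\LL}V_l$
belongs to the \emph{variety of tensor network states} $\TNS_{\Tr,r}$ if the
vertices $v$ of $\Tr$ can be assigned spaces $U_v$, with $\dim U_v\le r$, so
that:
\begin{itemize}
  \item $U_l\subset V_l$ at every leaf $l$,
  \item $U_v\subset U_{v_1}\otimes U_{v_2}$ at every vertex $v$ with children
        $v_1,v_2$,
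  \item the space assigned to the root contains $t$.
\end{itemize}
The perfect binary tree with $2^k$ leaves gives the \emph{hierarchical
format}, with variety $\HF(r,k)$. The train track tree with $n$ leaves gives
the \emph{TT format}, with variety $\TT(r,n)$. The latter depends on the order
in which the factors are attached to the tree.

\begin{question}
If we are free to choose this order, how large must $r'$ be for $\TT(r',2^k)$
to contain $\HF(r,k)$?
\end{question}

The question goes back to a conjecture of Hackbusch \cite[Conj.~12.7]{Hac12}
and was answered by Buczy\'nska, Buczy\'nski and Micha{\l}ek \cite{BBM15}. The
purpose of this article is a simpler proof of their main theorem.

\begin{thm}[Hackbusch conjecture, {\cite[Thm~4.3]{BBM15}}]\label{thm_main}
Let $k,r\ge1$ and assume $\dim V_l\ge r$ for all $l$. For every ordering of
the leaves of the train track tree and every $r'<r^{\lceil k/2\rceil}$ we have
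$\HF(r,k)\not\subset\TT(r',2^k)$.
\end{thm}

For completeness we also check that the bound cannot be raised.

\begin{prop}[{\cite[Cor.~3.3]{BBM15}}]\label{prop_sharp}
If the leaves are taken from left to right, then
$\HF(r,k)\subset\TT(r^{\lceil k/2\rceil},2^k)$.
\end{prop}

We know of two earlier proofs of Theorem~\ref{thm_main}. Both search
inductively for an initial segment of the ordering at which some tensor has a
flattening of large rank. In \cite{BBM15} the segment is enlarged until one of
four subtrees satisfies the inductive hypothesis, and if necessary until a
second one does. Several cases arise. They are settled by gluing lemmas and by
a separate construction with a general tensor. Buczy\'nska \cite{Buc18} treats
any number of leaves. She first expresses the flattening ranks of a general
tensor through minimal cuts of the tree, using a min--max relation between two
kinds of cuts. She then bounds the cuts by a similar search in three subtrees,
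with the smallest trees checked by hand. For containments between other pairs
of trees see \cite{GH26}.

Our proof chooses the tensor first, and the segment is then visible at once.
Pair the first leaf of the ordering with the last one, pass to a quarter of
the perfect tree containing neither, and repeat. This gives
$\lceil k/2\rceil$ nested pairs, and we put an identity matrix on each. One
initial segment separates all the pairs, while a subtree separates at most
one. There are no cases to distinguish, and neither general tensors nor
minimal cuts appear.

The ingredients have precedents. Removing a path that joins the two ends of a
linear arrangement is a standard step in the study of the path-width of trees,
see for instance \cite{Sud04}, and $\lceil k/2\rceil$ is also the path-width
of the perfect binary tree of depth $k$ \cite{Sch89}. Products of identity
matrices on nested pairs are known in physics as rainbow states \cite{RRS15}.
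Pairs joined by edge-disjoint paths are used to bound flattening ranks of
tensor networks in \cite{CFSSM16}. Products of smaller tensors are used in both
\cite{BBM15} and \cite{Buc18}, and \cite[Prop.~4.6]{BBM15} rules out the
opposite containment with two matrices attached to the end leaves. Our
contribution is to combine these ideas into a direct construction. No cited
result is used in the proofs.

Section~\ref{sec_def} contains the standard linear algebra of flattenings.
Proposition~\ref{prop_sharp} is proved in Section~\ref{sec_containment} and
Theorem~\ref{thm_main} in Section~\ref{sec_hackbusch}. These two sections are
independent of each other.

\section{Definitions}\label{sec_def}

Vector spaces are finite dimensional, over an arbitrary field $K$. Trees are
rooted, and each vertex has either two children or none. We write $\dn v$ for
the set of leaves below a vertex $v$, so that $\dn l=\{l\}$ for a leaf $l$.

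\begin{df}[Perfect binary tree, blocks]
In the \emph{perfect binary tree} of depth $k$ all $2^k$ leaves are at
distance $k$ from the root. We call its sets $\dn v$ \emph{blocks}. If two
blocks meet, then one contains the other. A block with at least four leaves is
a disjoint union of four blocks of equal size, its \emph{quarters}.
\end{df}

\begin{df}[Train track tree]
An \emph{ordering} of the leaves is a linear order $\prec$ on $\LL$. The
associated \emph{train track tree} is the tree whose sets $\dn v$ are the
singletons and the \emph{initial segments} $\{l\in\LL: l\preceq x\}$, for
$x\in\LL$.
\end{df}

For $S\subset\LL$ put $V_S=\bigotimes_{l\in S}V_l$, with $V_\emptyset=K$. We
permute tensor factors freely.

\begin{df}[Flattenings]
The \emph{flattening} of $t\in V_\LL$ at $S$ is $t$ regarded as a matrix in
$V_S\otimes V_{\LL\setminus S}$. We denote its rank by $\rk_S(t)$ and its
column space by $U_S(t)\subset V_S$.
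\end{df}

Thus $\dim U_S(t)=\rk_S(t)=\rk_{\LL\setminus S}(t)$, and $U_S(t)$ is the
smallest subspace $U\subset V_S$ with $t\in U\otimes V_{\LL\setminus S}$.
Suppose $\LL=S\sqcup S'\sqcup R$. Then $t$ lies both in
$U_S(t)\otimes V_{S'}\otimes V_R$ and in $V_S\otimes U_{S'}(t)\otimes V_R$.
These spaces intersect in $U_S(t)\otimes U_{S'}(t)\otimes V_R$, so
\begin{equation}\label{equ_nested}
  U_{S\sqcup S'}(t)\subset U_S(t)\otimes U_{S'}(t).
\end{equation}
This gives the usual description of a format by ranks, compare
\cite[Chapter~11]{Hac12} and \cite[Prop.~2.6]{BBM15}.

\begin{prop}\label{prop_ranks}
We have $t\in\TNS_{\Tr,r}$ if and only if $\rk_{\dn v}(t)\le r$ for all
vertices $v$ of $\Tr$.
\end{prop}

\begin{proof}
If the ranks are at most $r$, then the spaces $U_v=U_{\dn v}(t)$ satisfy the
definition, by \eqref{equ_nested}. Conversely, suppose spaces $U_v$ as in the
definition are given. The relation $t\in U_v\otimes V_{\LL\setminus\dn v}$
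holds at the root, and it passes from a vertex to its children because
$U_v\subset U_{v_1}\otimes U_{v_2}$. Hence $\rk_{\dn v}(t)\le\dim U_v\le r$
for all $v$.
\end{proof}

\section{Containment of the hierarchical format in the TT format}
\label{sec_containment}

The following is the argument of \cite[Section~3]{BBM15}, with a path in the
tree taking the place of binary expansions.

\begin{proof}[Proof of Proposition~\ref{prop_sharp}]
Number the leaves $1,\dots,2^k$ from left to right, so that blocks are
intervals. Let $t\in\HF(r,k)$. By Proposition~\ref{prop_ranks}, $t$ has rank
at most $r$ at every block, in particular at every singleton. It remains to
bound its rank at $A=\{1,\dots,j\}$.

The leaf $j$ and the $k$ subtrees branching off the path from the root to $j$
divide $\LL$ into $k+1$ blocks. Each of them lies in $A$ or in
$\LL\setminus A$. So one of these two sets is a disjoint union of at most
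$\lfloor (k+1)/2\rfloor=\lceil k/2\rceil$ blocks, and \eqref{equ_nested} gives
$\rk_A(t)=\rk_{\LL\setminus A}(t)\le r^{\lceil k/2\rceil}$.
\end{proof}

\section{The Hackbusch conjecture}\label{sec_hackbusch}

In each $V_l$ fix linearly independent vectors $e_{l,1},\dots,e_{l,r}$. To
disjoint pairs of leaves $\{a_1,b_1\},\dots,\{a_m,b_m\}$ we associate the
tensor
\begin{equation}\label{equ_tensor}
  t=\bigotimes_{i=1}^m\Bigl(\sum_{s=1}^r e_{a_i,s}\otimes e_{b_i,s}\Bigr)
    \otimes\bigotimes_{l\text{ unpaired}}e_{l,1}.
\end{equation}
A set of leaves \emph{separates} a pair if it contains exactly one of its two
elements.

\begin{lemma}\label{lem_pairs}
If $S\subset\LL$ separates exactly $c$ of the pairs, then $\rk_S(t)=r^c$.
\end{lemma}

\begin{proof}
The flattening of $t$ is the Kronecker product of the flattenings of the
factors in \eqref{equ_tensor}, so its rank is the product of their ranks. A
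separated pair contributes a matrix of rank $r$. Any other factor lies
entirely on one side and contributes a single non-zero row or column.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Fix an ordering $\prec$ and put $m=\lceil k/2\rceil$. Start with the block
$B_1=\LL$. For $i=1,\dots,m$, let $a_i$ and $b_i$ be the first and the last
leaf of $B_i$ with respect to $\prec$. If $i<m$, let $B_{i+1}$ be a quarter of
$B_i$ containing neither $a_i$ nor $b_i$. The construction is possible, and
$a_m\neq b_m$, because $|B_i|=2^{k-2i+2}$ and $k-2m+2\ge1$. It gives
\[
  a_1\prec a_2\prec\dots\prec a_m\prec b_m\prec\dots\prec b_2\prec b_1 .
\]
Let $t$ be the tensor \eqref{equ_tensor} of these pairs. We apply
Lemma~\ref{lem_pairs} and Proposition~\ref{prop_ranks} to each of the two
trees.

The initial segment ending at $a_m$ separates all $m$ pairs, see
Figure~\ref{fig_pairs}. Hence $t\notin\TT(r',2^k)$ for $r'<r^m$.

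If a block $B$ separates $\{a_i,b_i\}$, then it meets $B_i$ without containing
it, so $B\subset B_i$. But $B_i$ is disjoint from all the earlier pairs, so
$B$ separates none of those. Thus a block separates at most one pair, and
$t\in\HF(r,k)$.
\end{proof}

\begin{figure}[htb]
\begin{tikzpicture}
  \draw (-4,0)--(4,0);
  \foreach \x/\lab in {-4/a_1,-2.4/a_2,-0.8/a_3,0.8/b_3,2.4/b_2,4/b_1}
    {\fill (\x,0) circle (2pt) node[below=2pt] {$\lab$};}
  \foreach \x in {0.8,2.4,4}
    {\draw (-\x,0) .. controls (-\x,0.6*\x) and (\x,0.6*\x) .. (\x,0);}
  \draw[dashed] (-0.4,-0.5)--(-0.4,2.1);
\end{tikzpicture}
\caption{The pairs for $m=3$, drawn in the order $\prec$. The dashed line
marks the end of the initial segment.}\label{fig_pairs}
\end{figure}

\begin{exm}
Take $k=5$ and the left to right ordering. We may choose $B_2=\{9,\dots,16\}$
and $B_3=\{11,12\}$. The pairs are $\{1,32\}$, $\{9,16\}$ and $\{11,12\}$, and
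$t$ has rank $r^3$ at $\{1,\dots,11\}$.
\end{exm}

We close with two remarks, which are not needed for the theorem.

\begin{rem}
If $K$ is infinite, then a general tensor of $\HF(r,k)$ works for all
orderings at once. Indeed, $\HF(r,k)$ is the image of a polynomial map. Its
parameters are $r$ vectors spanning each leaf space $U_l$, the coefficients
expressing $r$ vectors spanning $U_v$ through those of the children of $v$,
and the coefficients of $t$ at the root. For each ordering, the proof above
yields a minor of size $r^{\lceil k/2\rceil}$ of the flattening at an initial
segment which is a non-zero polynomial in these parameters. The product of
these finitely many polynomials is non-zero.
\end{rem}

\begin{rem}
The proof applies to other trees. In any binary tree $\Tr$ with $n$ leaves,
call a set $\dn v$ \emph{$1$-rich} if it has at least two elements, and
\emph{$(m+1)$-rich} if it contains three disjoint $m$-rich sets. Two leaves
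always miss one of three disjoint sets. So if $\LL$ is $m$-rich, we can choose
each $B_i$ to be $(m+1-i)$-rich, and we get
$\TNS_{\Tr,r}\not\subset\TT(r^m-1,n)$ for every ordering.

This recovers the non-containment in \cite{Buc18}. There the tree is
\emph{almost perfect}, that is, obtained from a perfect tree by splitting some
number of its leftmost leaves in two. Put $n_m=(4^m+2)/3$, so that $n_1=2$ and
$n_{m+1}=4^m+n_m$. The almost perfect tree with $n_{m+1}$ leaves has three
disjoint subtrees, of which two are perfect of depth $2m-1$ and the third is
almost perfect with $n_m$ leaves. By induction its set of leaves is
$(m+1)$-rich. Splitting further leaves preserves richness, so the conclusion
above holds for all almost perfect trees with $n\ge n_m$ leaves.
\end{rem}

\begin{thebibliography}{CFS+16}

\bibitem[BBM15]{BBM15}
W.~Buczy\'nska, J.~Buczy\'nski, and M.~Micha{\l}ek.
The Hackbusch conjecture on tensor formats.
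\emph{J. Math. Pures Appl.}, 104(4):749--761, 2015. arXiv:1501.01120.

\bibitem[Buc18]{Buc18}
W.~Buczy\'nska.
The Hackbusch conjecture on tensor formats --- part two.
arXiv:1802.00222, 2018.

\bibitem[CFS+16]{CFSSM16}
S.~X. Cui, M.~H. Freedman, O.~Sattath, R.~Stong, and G.~Minton.
Quantum max-flow/min-cut.
\emph{J. Math. Phys.}, 57:062206, 2016.

\bibitem[GH26]{GH26}
S.~Garz\'on Mora and C.~Haase.
Containments of tensor network varieties.
arXiv:2601.19805, 2026.

\bibitem[Hac12]{Hac12}
W.~Hackbusch.
\emph{Tensor spaces and numerical tensor calculus}.
Springer Series in Computational Mathematics 42. Springer, 2012.

\bibitem[Ose11]{Ose11}
I.~V. Oseledets.
Tensor-train decomposition.
\emph{SIAM J. Sci. Comput.}, 33(5):2295--2317, 2011.

\bibitem[RRS15]{RRS15}
G.~Ram\'irez, J.~Rodr\'iguez-Laguna, and G.~Sierra.
Entanglement over the rainbow.
\emph{J. Stat. Mech.}, P06002, 2015.

\bibitem[Sch89]{Sch89}
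P.~Scheffler.
\emph{Die Baumweite von Graphen als ein Ma{\ss} f\"ur die Kompliziertheit
algorithmischer Probleme}.
PhD thesis, Akademie der Wissenschaften der DDR, Berlin, 1989.

\bibitem[Sud04]{Sud04}
M.~Suderman.
Pathwidth and layered drawings of trees.
\emph{Internat. J. Comput. Geom. Appl.}, 14(3):203--225, 2004.

\end{thebibliography}

\end{document}
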